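# A short proof that stationary graphs with multiplicity admit no $T'_N$ configurations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirsch and Tione proved that the differential inclusion for stationary graphs with multiplicity of a non-negative, strictly polyconvex integrand contains no $T'_N$ configuration. We prove this in about a page, using one block-triangular matrix and the maximum principle on a polygon. Strict rank-one convexity suffices. We also give an explicit example proving their companion theorem on sign-changing integrands.

## 1. Introduction

### Setting

Let $f\in C^1(\mathbb R^{n\times m})$, and write $\langle Y,C\rangle=\operatorname{tr}(C^TY)$. We work with triples $(X,Y,Z)\in\mathbb R^{n\times m}\times\mathbb R^{n\times m}\times\mathbb R^{m\times m}$. Put
$$
A(X,\beta)=\bigl(X,\ \beta Df(X),\ \beta X^TDf(X)-\beta f(X)I\bigr),
$$
$$
C_f=\{A(X,\beta):X\in\mathbb R^{n\times m},\ \beta>0\},\qquad K_f=\{A(X,1):X\in\mathbb R^{n\times m}\}.
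$$
The graph of a Lipschitz map $u$ with multiplicity $\beta(x)$ is stationary when the last two components of $A(Du,\beta)$ are divergence free. The associated wave cone is
$$
\Lambda=\{(a\xi^T,D,E):\ a\in\mathbb R^n,\ \xi\in\mathbb S^{m-1},\ D\xi=0,\ E\xi=0\}.
$$

Following [1, 2], distinct triples $A_1,\dots,A_N$, with $N\ge2$, *induce a $T'_N$ configuration* if
$$
A_i=B+V_1+\dots+V_{i-1}+k_iV_i,\qquad V_i\in\Lambda,\quad \sum_iV_i=0,\quad k_i>1 .
$$
Set $B_i=B+V_1+\dots+V_{i-1}$ and $t_i=1/k_i$. With indices modulo $N$, the conditions become
$$
B_i-A_i\in\Lambda,\qquad B_{i+1}=t_iA_i+(1-t_i)B_i,\qquad 0<t_i<1. \tag{1}
$$

The function $f$ is *strictly polyconvex* if $f=g\circ\Phi$, where $g$ is strictly convex and $\Phi(X)$ lists the minors of $X$ of all orders $\ge 1$. It is *strictly rank-one convex* if it is strictly convex on every line whose direction has rank one. The first property implies the second, because $\Phi$ is affine and injective on each such line.

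### Previous results

Müller and Šverák [4] and Székelyhidi [5] used $T_N$ configurations to construct Lipschitz, nowhere $C^1$ critical points of quasiconvex and polyconvex energies. Two theorems obstruct this method for stationary points of a strictly polyconvex $f$.

- De Lellis, De Philippis, Kirchheim and Tione [1] excluded $T'_N$ configurations in $K_f$.
- The main theorem of Hirsch and Tione [2, Theorem 3.3] excludes $T'_N$ configurations $A_i=A(X_i,\beta_i)$ in $C_f$, provided $f(X_i)\ge0$ for all $i$. It implies the result of [1].

The recent overview in [3, §1.1] cites these two papers for the obstruction, and I know of no simpler proof than theirs.

The proof in [2] starts from the explicit barycentric weights of [6], and from identities for minors and polyconvexity inequalities proved in [1]. It derives a long summation identity (Lemma 3.6) and triangularizes $N$ auxiliary matrices in $N$ different bases. It then shows by a combinatorial analysis that the resulting $N\times N$ system of trace equations is invertible (Lemma 3.10).

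### What is new

We replace all of these steps by one observation: the smallest real part of an eigenvalue of $X^TY-Z$ is affine along every $\Lambda$-ray issuing from $C_f$. This gives the following theorem, with no input from [1], [2] or [6].

**Theorem 1.** *Let $f\in C^1(\mathbb R^{n\times m})$ be strictly rank-one convex, and let $A_i=A(X_i,\beta_i)\in C_f$ and $B_i$ satisfy (1). Suppose that for some index $p$,*
$$
(\beta_i-\beta_p)f(X_i)\ge0\qquad\text{for all } i. \tag{2}
$$
*Then $X_1=\dots=X_N$, and equality holds in (2) for all $i$.*

**Corollary 2.** *Let $f\in C^1(\mathbb R^{n\times m})$ be strictly rank-one convex, for instance strictly polyconvex.*

1. *$C_f$ contains no $T'_N$ configuration with $f(X_i)\ge0$ for all $i$, except possibly the trivial ones in which all $X_i$ equal a single matrix $X$ with $f(X)=0$ and $Df(X)\neq0$. The same holds with $\le$ in place of $\ge$.*
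2. *If $f\ge0$ everywhere, then $C_f$ contains no $T'_N$ configuration.*
3. *Whatever the sign of $f$, the set $K_f$ contains no $T'_N$ configuration.*

Part 1 contains the Hirsch–Tione theorem, and part 3 contains the theorem of [1]. Both now hold under the weaker hypothesis of strict rank-one convexity.

The trivial exception in part 1 is not mentioned in the statement of [2, Theorem 3.3]. It is tacitly excluded in the proof there, which uses [2, Corollary 2.10] and hence takes the $X_i$ to be distinct. Section 3 shows that the exception really occurs, so no strength is lost.

### Credit for ideas

Choosing the index with the smallest multiplicity is an idea of [2]. That paper, building on [1], also uses wave directions as eigenvectors, together with the fact that $C^TD$ has range in $\mathbb R\xi$ when $C=a\xi^T$. Our last step is the classical maximum argument showing that the inner vertices of a $T_N$ configuration lie in its rank-one convex hull. The new ingredients are Lemma 3 and the function $F$ below.

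## 2. The proof

For a triple $W=(X,Y,Z)$ define
$$
M(W)=X^TY-Z,\qquad \lambda(W)=\min\{\operatorname{Re}z:\ z\in\mathbb C\text{ is an eigenvalue of }M(W)\}.
$$
On $C_f$ this matrix is scalar: $M(A(X,\beta))=\beta f(X)I$.

**Lemma 3.** *Let $A=(X,Y,Z)$ satisfy $M(A)=cI$, and let $V=(C,D,E)\in\Lambda$. Then there is a number $\ell\le\langle Y,C\rangle$ such that*
$$
\lambda(A+sV)=c+s\ell\qquad\text{for all }s\ge0 .
$$

*Proof.* Expanding the product gives
$$
M(A+sV)=cI+s\,(L+s\,C^TD),\qquad L=C^TY+X^TD-E .
$$
Write $C=a\xi^T$ with $|\xi|=1$, $D\xi=0$ and $E\xi=0$. Then $L\xi=\xi\,a^TY\xi=\langle Y,C\rangle\,\xi$. The matrix $C^TD=\xi\,a^TD$ annihilates $\xi$ and has range in $\mathbb R\xi$. So, in any basis of $\mathbb R^m$ whose first vector is $\xi$,
$$
L=\begin{pmatrix}\langle Y,C\rangle&*\\0&L'\end{pmatrix},\qquad C^TD=\begin{pmatrix}0&*\\0&0\end{pmatrix}.
$$
Hence $L+sC^TD$ has the same eigenvalues as $L$, and one of them is $\langle Y,C\rangle$. Take $\ell$ to be the smallest of their real parts. ∎

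*Proof of Theorem 1.* Let $P_i$ be the first component of $B_i$. For $W=(X,Y,Z)$ define
$$
F(W)=\beta_p\,f(X)-\lambda(W).
$$
This function has three properties.

**(a)** *$F$ is convex on each segment $[A_i,B_i]$, and strictly convex there if $P_i\ne X_i$.* Indeed, $\lambda$ is affine on the segment by Lemma 3 with $V=B_i-A_i$, and $P_i-X_i$ has rank at most one.

**(b)** *$F(A_i)=(\beta_p-\beta_i)f(X_i)\le0$ for all $i$.* This is (2).

**(c)** *$F(B_p)\ge0$.* Indeed, Lemma 3 with $A=A_p$, $V=B_p-A_p$ and $s=1$, followed by convexity of $f$ on $[X_p,P_p]$, gives
$$
\lambda(B_p)\le\beta_p\bigl(f(X_p)+\langle Df(X_p),P_p-X_p\rangle\bigr)\le\beta_pf(P_p).
$$

Let $\mu=\max_iF(B_i)$. By (c), $\mu\ge0$. If $i$ is any index with $F(B_{i+1})=\mu$, then (1), (a) and (b) give
$$
\mu=F(B_{i+1})\le t_iF(A_i)+(1-t_i)F(B_i)\le(1-t_i)\mu\le\mu .
$$
Equality therefore holds throughout, which forces
$$
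P_i=X_i,\qquad F(A_i)=0,\qquad F(B_i)=\mu .
$$
The last identity lets us repeat the argument with $i-1$ in place of $i$. Going around the cycle, all three identities hold for every $i$.

The second identity is equality in (2). The first, together with (1), gives
$$
X_{i+1}=P_{i+1}=t_iX_i+(1-t_i)P_i=X_i . \qquad ∎
$$

*Proof of Corollary 2.* For part 1, take a configuration with all $f(X_i)\ge0$ and choose $p$ with $\beta_p$ minimal. If instead all $f(X_i)\le0$, choose $\beta_p$ maximal. Then (2) holds. By Theorem 1, all $X_i$ equal one matrix $X$, and $(\beta_i-\beta_p)f(X)=0$ for all $i$. Since the $A_i$ are distinct, so are the $\beta_i$, and therefore $f(X)=0$. Also $Df(X)\ne0$, since otherwise every $A_i$ would equal $(X,0,0)$.

Part 2 follows from part 1, because $Df$ vanishes at every zero of a non-negative $f$.

For part 3, all $\beta_i$ equal $1$, so (2) holds. By Theorem 1 the $X_i$ coincide. Hence so do the $A_i$, contradicting distinctness. ∎

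This completes the proof of the main theorem. The remaining sections concern sharpness.

## 3. The trivial exception is necessary

**Proposition 4.** *Let $f(X)=0$ and $G=Df(X)$. The ray $\{A(X,\beta):\beta>0\}$ contains a $T'_N$ configuration for some $N$ if and only if $0<\operatorname{rank}G<m$.*

*Proof.* We have $A(X,\beta)=(X,0,0)+\beta U$ with $U=(0,G,X^TG)$. The rank condition says exactly that $U\in\Lambda\setminus\{0\}$. If it holds, then
$$
A_1=A(X,4),\quad A_2=A(X,1),\quad B_1=A(X,2),\quad B_2=A(X,3)
$$
satisfy (1) with $t_1=t_2=\frac12$, and $A_1\neq A_2$.

Conversely, suppose the ray contains a configuration. Then $U\ne0$. By (1), the distances $d_i$ from $B_i$ to the line containing the ray satisfy $d_{i+1}=(1-t_i)d_i$ cyclically, so they all vanish. Thus each $B_i-A_i\in\Lambda$ is a multiple of $U$. These multiples are not all zero, since otherwise (1) would make the $A_i$ coincide. Hence $U\in\Lambda$. ∎

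For example, when $m\ge2$ the proposition applies at $X=0$ to the strictly polyconvex function $f(X)=|\Phi(X)|^2+X_{11}$.

## 4. Sign-changing integrands

The second result of Hirsch and Tione [2, Theorem 4.1] shows that constancy and regularity can fail when the integrand changes sign. Their proof uses a numerically specified large $T_5$ configuration, convex integration and an extension theorem for polyconvex functions. The statement also follows from a direct example.

As in [2], let $\Psi:\Lambda_2(\mathbb R^4)\to\mathbb R$ be positively $1$-homogeneous. For an integer rectifiable $2$-current $S$ of finite mass $\mathbf M(S)$, put $\Sigma(S)=\int\Psi(\vec S)\,d\|S\|$. The integrand is *uniformly elliptic* if there is $\varepsilon>0$ such that
$$
\Sigma(S)-\Sigma(S')\ge\varepsilon\bigl(\mathbf M(S)-\mathbf M(S')\bigr)
$$
whenever $\partial S=\partial S'$ and $S'$ lies in a plane with constant orientation. A current is *stationary* in an open set if the first variation of $\Sigma$ vanishes along the flow of every $C^1$ vector field compactly supported in that set.

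**Theorem 5** (Hirsch–Tione). *Let $\Omega\subset\mathbb R^2$ be bounded, open and nonempty. There exist a uniformly elliptic $\Psi$, smooth away from $0$, and a Lipschitz map $u:\Omega\to\mathbb R^2$ that is $C^1$ on no nonempty open set, such that the graph of $u$, with a non-constant positive integer multiplicity, is stationary in $\Omega\times\mathbb R^2$.*

*Proof.* Take
$$
\Psi(\tau)=\sqrt2\,|\tau|+\langle\omega,\tau\rangle,\qquad\omega=(3e_3-e_1)\wedge e_2 .
$$
The constant form $\langle\omega,\cdot\rangle$ equals $d\eta$ for a $1$-form $\eta$ with linear coefficients. It therefore has the same integral over $S$ and $S'$ whenever $\partial S=\partial S'$. (For unbounded supports, cut off $\eta$ at scale $R\to\infty$ and use dominated convergence.) So $\Sigma(S)-\Sigma(S')=\sqrt2\,(\mathbf M(S)-\mathbf M(S'))$, and $\Psi$ is uniformly elliptic.

Choose a Borel function $\sigma:\mathbb R\to\{-1,1\}$ that takes each value on a set of positive measure in every interval. The existence of such a function is classical [7]. Put
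$$
u(x)=\Bigl(\int_0^{x_1}\sigma(t)\,dt,\ 0\Bigr),\qquad\beta(x)=\frac4{3+\sigma(x_1)}\in\{1,2\}.
$$
Then $u$ is Lipschitz and nowhere $C^1$, and $\beta$ is not almost everywhere constant.

The graph map $v(x)=(x,u(x))$ has $\partial_1v=e_1+\sigma e_3$ and $\partial_2v=e_2$ almost everywhere. Thus $\tau=\partial_1v\wedge\partial_2v$ has norm $\sqrt2$, and
$$
\beta\,\nabla\Psi(\tau)=\beta\,(\tau+\omega)=\beta\,(3+\sigma)\,e_3\wedge e_2=4\,e_3\wedge e_2 .
$$

Let $\phi_s$ be the flow of $g\in C^1_c(\Omega\times\mathbb R^2;\mathbb R^4)$. The map $w=g\circ v$ is Lipschitz with compact support in $\Omega$. By the area formula, the deformed graph has energy
$$
\int_\Omega\beta\,\Psi\bigl(\partial_1(\phi_s\circ v)\wedge\partial_2(\phi_s\circ v)\bigr)\,dx .
$$
Its derivative at $s=0$ is
$$
\int_\Omega\bigl\langle4\,e_3\wedge e_2,\ \partial_1w\wedge e_2+(e_1+\sigma e_3)\wedge\partial_2w\bigr\rangle\,dx
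=4\int_\Omega\bigl(\partial_1w_3+\sigma(x_1)\,\partial_2w_2\bigr)\,dx .
$$
Both terms integrate to zero by Fubini's theorem. ∎

Here $\Psi(\tau)=1+3\sigma$ takes the values $4$ and $-2$ on the graph. The two gradients of $u$ are rank-one connected. So the example proves the stated theorem, but it does not reproduce the additional fact, obtained in the proof in [2], that $C_f$ can contain a large $T_5$ configuration.
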